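\documentclass[reqno,a4paper]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\coNP}{\textup{\textsf{coNP}}}
\newcommand{\coRP}{\textup{\textsf{coRP}}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Radical Identity Testing with Primes in One Residue Class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The \emph{Radical Identity Testing} problem (RIT) asks whether a polynomial,
given by an algebraic circuit, is zero at real radicals
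$\sqrt[d_1]{a_1},\dots,\sqrt[d_k]{a_k}$, with the $a_i$ and $d_i$ in binary.
Balaji, Nosan, Shirmohammadi and Worrell proved that RIT is in {\coNP} under
the Generalised Riemann Hypothesis (GRH). We give a short proof of their
theorem. It rests on one observation: for every prime
$p\equiv-1\pmod{8\prod_i a_id_i}$, the rule
$\sqrt[d_i]{a_i}\mapsto a_i^{(p+1)/(2d_i)}$ defines a ring homomorphism to
$\FF_p$. The proof needs no preprocessing of the radicands, no Galois groups,
no discriminants and no Chebotarev density theorem. The same test also places
RIT in {\coRP} under GRH and in {\coNP} unconditionally.
\end{abstract}

\maketitle

\section{Introduction}

An algebraic circuit can compute an integer with exponentially many digits.
The standard way to test such an integer for zero is to run the circuit modulo
a prime of polynomial bit-length~\cite{schoenhage}. Zero remains zero, and a
non-zero integer is divisible by few of the available primes.

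In \emph{Radical Identity Testing} (RIT) the inputs of the circuit are real
radicals $\sqrt[d_i]{a_i}$, and this method meets two obstacles. First, $a_i$
may have no $d_i$-th root modulo $p$. Second, it may have several, and a
careless choice among them can destroy a relation that holds between the real
radicals.

Balaji, Nosan, Shirmohammadi and Worrell~\cite{BNSW} overcame both obstacles
and placed RIT in {\coNP} under the Generalised Riemann Hypothesis (GRH). For
the first, they use primes that split completely in the splitting field of
$\prod_i(x^{d_i}-a_i)$. To find a small one they construct a primitive element,
bound its discriminant, and apply the effective Chebotarev density
theorem~\cite{LO}. For the second, they rewrite the instance by factor
refinement, so that the radicands are pairwise coprime and each $x^{d_i}-a_i$
is irreducible. They then show that the Galois group is transitive on tuples of
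roots, so that any choice of roots will do.

This paper removes both obstacles with one congruence. Take any prime
$p\equiv-1\pmod{8\prod_i a_id_i}$ and substitute
\[
  \sqrt[d_i]{a_i}\;\longmapsto\;a_i^{(p+1)/(2d_i)}\bmod p .
\]
We show that this substitution preserves every polynomial relation between the
radicals, whatever common factors or perfect powers occur among the radicands.
It remains only to find primes in one residue class. The resulting proof
occupies Section~\ref{sec:conp}. Since the roots are given by a formula, the
test can also be randomised, and Linnik's theorem removes GRH from the {\coNP}
bound. These two consequences are in Section~\ref{sec:corp}.

\para{Related Work.}
The closest work is~\cite{BNSW}, which contains the only earlier proof of the
theorem that we know. We keep its plan: map the computation to $\FF_p$, and
bound the number of bad primes by means of a norm. Quadratic reciprocity and
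primes in a progression also appear there, in the treatment of the special case
$2$-RIT (square roots of distinct odd primes), which is shown to be in {\coRP}
under GRH and in {\coNP} unconditionally. The primes used for $2$-RIT satisfy
$p\equiv5\pmod 8$ and $p\equiv1\pmod{a_i}$. Earlier, Balaji, Perifel,
Shirmohammadi and Worrell~\cite{BPSW} used primes $p\equiv 1\pmod n$ to test
identities in $n$-th roots of unity. Numerical tests for restricted circuits
over radicals are due to Chen and Kao~\cite{CK} and Bl\"omer~\cite{blomer}.

\para{Quadratic residues as positive numbers.}
The ingredients of our substitution are classical.
Kustaanheimo~\cite{kustaanheimo} used primes $p\equiv-1$ modulo $8$ and modulo
all small odd primes to make the quadratic residues imitate the positive reals.
For $d_i=2$ the substitution is the familiar square root $a^{(p+1)/4}$. The
linear independence of real radicals is a theorem of
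Besicovitch~\cite{besicovitch}, and we include its folklore proof by traces.
Our contribution is to combine these facts into an explicit homomorphism for
arbitrary radicands and exponents (Lemma~\ref{lem:hom}), and to apply it to
RIT.

\section{Background and Overview}
\label{sec:overview}

\subsection{Radical Identity Testing}

An \emph{algebraic circuit} is a directed acyclic graph with one output. Its
leaves carry variables or integers in binary, and its other vertices are
$+$-gates and $\times$-gates with two inputs each. Circuits with weighted sums
and unbounded fan-in, as in~\cite{BNSW}, can be put in this form in polynomial
time.

An instance of RIT consists of a circuit $C$ computing
$f\in\ZZ[x_1,\dots,x_k]$, and integers $a_i\ge0$ and $d_i\geq1$ in binary, for
$i=1,\dots,k$. Write $\alpha_i=\sqrt[d_i]{a_i}$ for the non-negative real root.
The question is whether
\[
  \alpha:=f(\alpha_1,\dots,\alpha_k)
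\]
is zero. If $a_i=0$ we replace $x_i$ by the constant $0$, so we may assume that
all $a_i\ge1$. Throughout, we put
\[
  A=a_1\cdots a_k,\qquad D=d_1\cdots d_k,\qquad q=8AD .
\]
The \emph{size} $s$ of the instance is the length of its binary encoding. Thus
$C$ has at most $s$ gates, its constants have absolute value at most $2^s$, and
$AD\le2^s$. By padding, we may assume that $s$ exceeds any given absolute
constant.

\subsection{Primes in arithmetic progressions}

The proof of the main theorem uses one analytic result, the prime number
theorem for arithmetic progressions under GRH. Here $\varphi$ is Euler's
function, and logarithms are natural.

\begin{proposition}[{\cite[Corollary~13.8]{MV}}]\label{prop:pnt}
Assume GRH for Dirichlet $L$-functions. If $\gcd(a,n)=1$ and $x\ge n\ge2$, then
\[
  \sum_{\substack{p\le x\text{ prime}\\ p\equiv a\ (\mathrm{mod}\ n)}}\log p
  =\frac{x}{\varphi(n)}+O\big(x^{1/2}\log^2x\big),
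\]
with an absolute implied constant.
\end{proposition}

This hypothesis is the cyclotomic case of GRH for Dedekind zeta functions,
which is the form used for the main theorem of~\cite{BNSW}.

\subsection{Symbolic Algorithm}

Call a prime $p$ \emph{admissible} if $p\equiv-1\pmod q$. In that case $2d_i$
divides $p+1$, and we define
\begin{equation}\label{eq:roots}
  b_i=a_i^{(p+1)/(2d_i)}\in\FF_p\qquad(i=1,\dots,k).
\end{equation}
Call an admissible prime a \emph{witness} if $f(b_1,\dots,b_k)\ne0$ in $\FF_p$.
The algorithm in Figure~\ref{fig:alg} guesses a witness and checks it. It gives
the main theorem of~\cite{BNSW}.

\begin{figure}[t]
\centering
\begin{tabular}{lp{0.74\textwidth}}
\toprule
\multicolumn{2}{c}{\textbf{Radical Identity Testing}}\\
\midrule
\textbf{Input:} & An instance $C,a_1,\dots,a_k,d_1,\dots,d_k$ of size $s$.\\
\textbf{Step 1:} & Guess $t\in\{1,\dots,8^s\}$ and put $p=tq-1$.
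  Reject if $p$ is not prime.\\
\textbf{Step 2:} & Compute $b_i=a_i^{(p+1)/(2d_i)}\bmod p$ for
  $i=1,\dots,k$.\\
\textbf{Step 3:} & Run $C$ on $b_1,\dots,b_k$ modulo $p$. Accept if the result
  is non-zero, and reject otherwise.\\
\bottomrule
\end{tabular}
\caption{A nondeterministic test for $\alpha\neq0$.}
\label{fig:alg}
\end{figure}

\begin{theorem}\label{th:main}
Under GRH, RIT belongs to {\coNP}.
\end{theorem}

The idea is that, for admissible $p$, the non-zero squares of $\FF_p$ behave
like the positive reals. They include every prime factor of $A$. They also form
a group whose order $(p-1)/2$ is coprime to $D$, so each of them has exactly
one $d_i$-th root that is again a square. Formula~\eqref{eq:roots} selects this
`positive' root of $a_i$.

\begin{example}
For $\sqrt[3]{2}$ we have $q=48$. The prime $47$ is admissible, and
$b_1=2^8=21$ in $\FF_{47}$. This is the only cube root of $2$ in $\FF_{47}$, so
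admissible primes need not split completely.
\end{example}

\begin{example}
The polynomial $x_2-2x_1$ vanishes at $(\sqrt2,\sqrt8)$. If $r^2=2$ in $\FF_p$
with $p$ odd, then $r$ and $-2r$ are square roots of $2$ and $8$ at which it
does not vanish. Formula~\eqref{eq:roots} avoids this choice, as it gives
$b_2=b_1^3=2b_1$.
\end{example}

Changing only the way $t$ is chosen extends to all of RIT the two bounds that
\cite{BNSW} obtains for $2$-RIT.

\begin{theorem}\label{th:more}
RIT belongs to {\coRP} under GRH, and to {\coNP} with no hypothesis.
\end{theorem}

\section{The RIT algorithm}
\label{sec:conp}

Fix an instance, and let $\ell_1,\dots,\ell_m$ be the distinct prime factors of
$A$. These occur only in the analysis; the algorithm does not compute them. Put
\[
  M=\big\{\ell_1^{e_1/D}\cdots\ell_m^{e_m/D}:
     e_1,\dots,e_m\in\ZZ_{\ge0}\big\},
\]
and let $B\subseteq M$ consist of the elements with all $e_j<D$. The set $M$
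contains $1$ and every $\alpha_i$, and is closed under multiplication. Hence
its $\ZZ$-linear span $R$ is a ring containing $\alpha$. Dividing each $e_j$ by
$D$ with remainder, we can write every $\gamma\in M$ as
\begin{equation}\label{eq:split}
  \gamma=n\rho,\qquad\text{with $\rho\in B$ and $n\in\NN$ a product of powers
  of the $\ell_j$.}
\end{equation}

\subsection{Proof of correctness}

\begin{lemma}[Besicovitch]\label{lem:basis}
The set $B$ is a $\ZZ$-basis of $R$.
\end{lemma}

\begin{proof}
By~\eqref{eq:split}, $B$ spans $R$. For independence, consider the ratio
$\gamma=\rho/\rho'$ of two distinct elements of $B$. Then
$\gamma^D=\prod_j\ell_j^{u_j}$, where the integers $u_j$ are not all zero and
$|u_j|<D$. By unique factorisation $\gamma$ is irrational, so it has degree
$r\ge2$. Its $r$ conjugates are roots of $x^D-\gamma^D$, so each has absolute
value $\gamma$. Their product is rational, whence $\gamma^r\in\QQ$. The minimal
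polynomial of $\gamma$ is therefore $x^r-\gamma^r$, and $\gamma$ has trace zero
in every number field containing it.

Now suppose that $\sum_{\rho\in B}c_\rho\rho=0$ with $c_\rho\in\ZZ$. Divide by
any $\rho'\in B$ and take the trace from $\QQ(B)$ to $\QQ$. What remains is
$[\QQ(B):\QQ]\,c_{\rho'}=0$, so $c_{\rho'}=0$.
\end{proof}

The next lemma is the key step.

\begin{lemma}\label{lem:hom}
For every admissible prime $p$ there is a ring homomorphism
$\Phi\colon R\to\FF_p$ with $\Phi(\alpha_i)=b_i$ for all $i$. In particular,
$\Phi(\alpha)=f(b_1,\dots,b_k)$.
\end{lemma}

\begin{proof}
Every prime $\ell\mid A$ is a non-zero square modulo $p$. For $\ell=2$ this
holds because $p\equiv-1\pmod8$. For odd $\ell$ we have $p\equiv3\pmod4$ and
$p\equiv-1\pmod\ell$, so quadratic reciprocity gives
\[
  \leg{\ell}{p}=(-1)^{(\ell-1)/2}\leg{p}{\ell}
  =(-1)^{(\ell-1)/2}\leg{-1}{\ell}=1 .
\]
Put $h=(p+1)/2$. By Euler's criterion,
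$\ell^h=\ell\cdot\ell^{(p-1)/2}\equiv\ell\pmod p$. Hence $n^h\equiv n\pmod p$
for every $n$ as in~\eqref{eq:split}.

Since $D\mid h$, the power $\gamma^h$ is an integer for every $\gamma\in M$. By
Lemma~\ref{lem:basis} there is an additive map $\Phi\colon R\to\FF_p$ with
$\Phi(\rho)=\rho^h\bmod p$ for all $\rho\in B$. For $\gamma=n\rho$ as
in~\eqref{eq:split} we obtain, in $\FF_p$,
\[
  \Phi(\gamma)=n\rho^h=n^h\rho^h=\gamma^h .
\]
Thus $\Phi(1)=1$ and $\Phi$ is multiplicative on $M$. As $M$ spans $R$, it is
multiplicative on $R$. Finally, $\Phi(\alpha_i)=\alpha_i^h=a_i^{h/d_i}=b_i$.
\end{proof}

\subsection{Choice of the prime $p$}

\begin{lemma}[Bound on the bad primes]\label{lem:norm}
If $\alpha\ne0$, there is an integer $N$ with $1\le N\le2^{s4^s}$ such that
every admissible prime not dividing $N$ is a witness.
\end{lemma}

\begin{proof}
The number $\alpha$ is an algebraic integer in the field
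$K=\QQ(\alpha_1,\dots,\alpha_k)$, which has degree at most $D\le2^s$. Let
$g\in\ZZ[x]$ be its minimal polynomial and put $N=|g(0)|$. Since $\alpha\neq0$,
we have $N\ge1$. If an admissible prime $p$ is not a witness, then
$\Phi(\alpha)=0$ by Lemma~\ref{lem:hom}. Applying $\Phi$ to $g(\alpha)=0$ then
gives $p\mid N$.

Each root of $g$ equals $f(\sigma\alpha_1,\dots,\sigma\alpha_k)$ for some
embedding $\sigma\colon K\to\CC$, and $|\sigma\alpha_i|=\alpha_i\le2^s$. So it
is computed by $C$ from leaves of absolute value at most $2^s$. A gate whose
inputs are bounded by $H\ge2$ has output bounded by $H^2$, and there are at
most $s$ gates. Hence each root of $g$ has absolute value at most $2^{s2^s}$.
There are at most $2^s$ roots, so $N\le2^{s4^s}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $x=8^sq\le2^{4s+3}$. As $t$ varies, Step~1 of Figure~\ref{fig:alg} retains
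exactly the admissible primes $p\le x$. These have $O(s)$ bits, so the
algorithm runs in polynomial time, using the primality test of~\cite{AKS} in
Step~1 and repeated squaring in Step~2.

If $\alpha=0$, then Lemma~\ref{lem:hom} gives $f(b_1,\dots,b_k)=\Phi(0)=0$ for
every admissible prime, and the algorithm always rejects.

If $\alpha\ne0$, then the product of the admissible primes that are not
witnesses divides the integer $N$ of Lemma~\ref{lem:norm}. By
Proposition~\ref{prop:pnt} and $\varphi(q)\le q$,
\begin{equation}\label{eq:count}
  \sum_{\substack{p\le x\\ p\text{ a witness}}}\log p
  \;\ge\;\frac xq-O\big(x^{1/2}\log^2x\big)-\log N
  \;\ge\;8^s-O(s^24^s)\;\ge\;\frac{8^s}{2},
\end{equation}
once $s$ exceeds an absolute constant. So there is a witness $p\le x$, and some
guess is accepted.
\end{proof}

\section{The randomised and unconditional algorithms}
\label{sec:corp}

For the unconditional bound we replace Proposition~\ref{prop:pnt} by Linnik's
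theorem.

\begin{proposition}[Linnik~\cite{linnik}]\label{prop:linnik}
There is an absolute constant $L\in\NN$ such that, whenever $Q\ge2$ and
$\gcd(a,Q)=1$, some prime $p\le Q^L$ satisfies $p\equiv a\pmod Q$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:more}]
Lemmas~\ref{lem:hom} and~\ref{lem:norm} do not use GRH. By the former, there is
no witness when $\alpha=0$. Suppose from now on that $\alpha\ne0$.

Assume GRH, and draw $t$ in Step~1 uniformly at random. Each term of the sum
in~\eqref{eq:count} is at most $\log x\le5s$, so there are at least $8^s/(10s)$
witnesses $p\le x$. One run therefore finds a witness with probability at least
$1/(10s)$. We make $10s$ independent runs and answer `Zero' if none finds a
witness. This errs with probability at most $1/e$ when $\alpha\neq0$, and never
when $\alpha=0$. Hence RIT is in {\coRP}.

Now drop GRH, and put $Q=8^sq$. Since $q$ is even, $Q$ and $q$ have the same
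prime factors. The numbers $tq-1$, for $1\le t\le8^s$, are thus coprime to $Q$
and distinct modulo $Q$. Proposition~\ref{prop:linnik} gives a prime in each of
their classes, and so $8^s$ distinct admissible primes
$p\le Q^L\le2^{L(4s+3)}$. The integer $N$ of Lemma~\ref{lem:norm} has at most
$s4^s<8^s$ prime factors, so one of these primes is a witness. Allowing
$t\le2^{L(4s+3)}$ in Step~1 places RIT in {\coNP}.
\end{proof}

\section{Discussion}

The simplification comes from asking less of the prime. A completely split
prime supplies all the roots of each $x^{d_i}-a_i$, whereas the test needs only
one root of each, chosen consistently. A congruence on $p$ suffices for that.
Table~\ref{tab:compare} shows what becomes of each step of the earlier proof.

\begin{table}[ht]
\centering
\begin{tabular}{p{0.51\textwidth}p{0.39\textwidth}}
\toprule
\textbf{Proof in~\cite{BNSW}} & \textbf{Proof above}\\
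\midrule
Factor refinement and extraction of perfect powers & Not needed\\
Irreducibility in a tower of radical fields, cited from~\cite{blomer}
  & Trace argument (Lemma~\ref{lem:basis})\\
Joint transitivity, prime ideals, Hensel's lemma, decomposition groups
  & Quadratic reciprocity (Lemma~\ref{lem:hom})\\
Bound on the norm & Retained (Lemma~\ref{lem:norm})\\
Bounds on a primitive element and on the discriminant & Not needed\\
Effective Chebotarev density theorem
  & Primes in a progression (Proposition~\ref{prop:pnt})\\
\bottomrule
\end{tabular}
\medskip
\caption{The two proofs of Theorem~\ref{th:main}.}
\label{tab:compare}
\end{table}

\para{Weaker hypotheses for the randomised bound.}
GRH enters the {\coRP} bound only through the error term in~\eqref{eq:count}.
An error $O(x^\theta\log^2x)$ with any fixed $\theta<1$ would serve equally
well, with $8^s$ replaced by $2^{cs}$ for a large constant $c$. Such an error
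term holds if no Dirichlet $L$-function has a zero of real part greater than
$\theta$. A recent preprint~\cite{openai} announces this for $\theta=7/8$;
see~\cite{BS} for applications of such zero-free regions to other {\coNP}
bounds. Granting that result, RIT is in {\coRP} unconditionally. We have not
checked the preprint, and neither of our theorems depends on it.

\end{document}
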